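\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Low-lying Zeros of Elliptic Curves Ordered by Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis (GRH), Young computed the 1-level density of the curves $y^2=x^3+ax+b$, with $(a,b)$ in a smoothly weighted box, for Fourier support in $(-7/9,7/9)$. We prove the density theorem, with the same support, when the curves are ordered by conductor as in the conjecture of Katz and Sarnak. On GRH alone we treat the curves of conductor at most $X$ and height at most $X^{\kappa}$, for $1<\kappa<5/4$. Vojta's truncated height inequality, of which a proof has been announced, removes the condition on the height. We also compute the higher moments when the total support is below $7/9$. It follows that the average analytic rank by conductor is at most $25/14$.
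\end{abstract}
\maketitle

\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KS} concerns the members of a family whose conductor is at most $X$. For elliptic curves over $\mq$ this set is hard to describe. The conductor depends on the factorization of the discriminant, and a curve of small conductor can have very large coefficients. For this reason Young \cite{Young} averaged over Weierstrass equations in a box, and he pointed out that the average by conductor was out of reach.

Here we carry out that average, with no loss in the support of the test function. Apart from a sparse set, the curves of conductor at most $X$ can be described by congruences and smooth cutoffs whose complexity is a small power of $X$. We prove a bound for the sum over primes which is uniform enough to be applied to each piece.

\section{Preliminaries}

For integers $a,b$ put
\[
F=4a^3+27b^2,\qquad \Ht(a,b)=\max(4|a|^3,27b^2).
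\]
The pair is \emph{primitive at $p$} unless $p^4\mid a$ and $p^6\mid b$, and \emph{primitive} if this holds at every $p$. We identify an isomorphism class of elliptic curves $E/\mq$ with the unique primitive pair for which $E$ is $y^2=x^3+ax+b$. Its conductor $N_E$ and minimal discriminant $\Delta_E$ satisfy $N_E\mid\Delta_E\mid 16F$. For $p>3$ we have $v_p(\Delta_E)=v_p(F)$, and
\begin{equation}\label{eq:fp}
v_p(N_E)=\begin{cases}0&p\nmid F,\\ 1&p\mid F,\ p\nmid a,\\ 2&p\mid F,\ p\mid a.\end{cases}
\end{equation}
For $p=2,3$ we need only $v_p(N_E)\le 8$ and the following fact.

\begin{lemma}\label{lem:23}
There is an absolute integer $C_0\ge6$ such that, for $p=2,3$ and pairs primitive at $p$ with $F\ne0$, both $v_p(N_E)$ and $v_p(F/\Delta_E)$ depend only on $(a,b)$ modulo $p^{C_0}$.
\end{lemma}

\begin{proof}
The scaling factor $u$ leading to a minimal model satisfies $u^4\mid48a$ and $u^6\mid864b$, so $v_p(u)$ is bounded. Whether a given $u$ can be used is a congruence condition. This deals with $F/\Delta_E$.

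By Tate's algorithm the conductor exponent is locally constant on $\mz_p^2$ away from $F=0$. At a primitive point with $F=0$ we have $ab\ne0$. The nearby curves have nonintegral $j$, so they are twists of Tate curves by $\mq_p(\sqrt{864b})$, and their exponent is again constant. The primitive points form a compact set, and the lemma follows.
\end{proof}

For any pair $(a,b)$ and any prime $p>3$ let
\[
\lambda_{a,b}(p)=-\sum_{x\bmod p}\leg{x^3+ax+b}{p},
\]
and extend this multiplicatively to squarefree integers prime to $6$. Then $|\lambda_{a,b}(p)|\le2\sqrt p$, and $|\lambda_{a,b}(p)|\le1$ if $p\mid F$. For a primitive pair with $F\neq0$ it is the $p$-th coefficient of $L(s,E)$. For $p\nmid d$,
\begin{equation}\label{eq:twist}
\lambda_{d^2a,d^3b}(p)=\leg dp\lambda_{a,b}(p).
\end{equation}

As in \cite{Young}, GRH is assumed throughout. We use it for Dirichlet $L$-functions, for $L(s,E)$, and for $L(s,\operatorname{sym}^2E)$. A \emph{test function} is a real even Schwartz function $\phi$ such that $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$ has compact support. If $1+i\gamma_E$ runs over the nontrivial zeros of $L(s,E)$, we set
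\[
D(E;\phi)=\sum_{\gamma_E}\phi\Big(\frac{\gamma_E\log X}{2\pi}\Big).
\]
In our range, orthogonal symmetry predicts the mean and covariance
\[
\mathcal M(\phi)=\widehat\phi(0)+\tfrac12\phi(0),\qquad
\mathcal C(\phi,\psi)=2\int_{-\infty}^\infty|y|\,\widehat\phi(y)\widehat\psi(y)\,dy .
\]
Our families are
\[
\cF_\kappa(X)=\{E: N_E\le X,\ \Ht(E)\le X^\kappa\},\qquad \cF_\infty(X)=\{E:N_E\le X\}.
\]

It is known that $X^{5/6}\ll|\cF_\infty(X)|\ll X^{1+\eps}$ \cite{FNT,DK}. Shankar, Shankar and Wang \cite{SSW} found asymptotic formulas for large subfamilies. Recently Jeong, Oh and Park \cite{JOP} deduced $|\cF_\infty(X)|\sim cX^{5/6}$ from Vojta's truncated height inequality \cite[Conjecture 2.3]{Vojta} for rational points over $\mq$. They report that OpenAI has announced a proof of this inequality. We keep it as a hypothesis, called (V), and use only the following consequence.

\begin{prop}[{\cite[Proposition 3.2]{JOP}}]\label{prop:JOP}
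Assume \textup{(V)}. Uniformly for $X\ge1$ and $Y>0$,
\begin{gather*}
\#\{E: ab\ne0,\ N_E<X,\ \Ht(E)/N_E>Y\}\ll_\eps X^{5/6+\eps}Y^{-1/6},\\
\#\{E: ab=0,\ N_E<X\}\ll_\eps X^{1/2+\eps}.
\end{gather*}
\end{prop}

\section{Summary of Results}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume GRH. Let $1<\kappa<5/4$, or let $\kappa=\infty$ and assume \textup{(V)}. If $\operatorname{supp}\widehat\phi\subset(-\frac79,\frac79)$, then
\[
\lim_{X\to\infty}\frac1{|\cF_\kappa(X)|}\sum_{E\in\cF_\kappa(X)}D(E;\phi)=\widehat\phi(0)+\tfrac12\phi(0).
\]
\end{theorem}

For curves ordered by the size of their coefficients, the supports $5/9$, $2/3$ and $7/9$ come from the work of Brumer \cite{Brumer}, Heath-Brown \cite{HB} and Young \cite{Young}. Baier and Zhao \cite{BZ} reached $7/10$ without GRH for Dirichlet $L$-functions. We know of no earlier density theorem, with any support, for the family of all curves ordered by conductor.

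We can also count each $L$-function once and scale its zeros by its own conductor.

\begin{coro}\label{cor:forms}
Assume GRH and \textup{(V)}. Let $\mathcal H(X)$ be the set of weight two newforms $f$ on $\Gamma_0(N_f)$, $N_f\le X$, with rational coefficients. If $\operatorname{supp}\widehat\phi\subset(-\frac79,\frac79)$, then
\[
\lim_{X\to\infty}\frac1{|\mathcal H(X)|}\sum_{f\in\mathcal H(X)}\sum_{\gamma_f}\phi\Big(\frac{\gamma_f\log N_f}{2\pi}\Big)=\widehat\phi(0)+\tfrac12\phi(0).
\]
\end{coro}

\begin{coro}\label{cor:rank}
Under the hypotheses of Theorem \ref{thm:main}, the average analytic rank over $\cF_\kappa(X)$ is at most $25/14+o(1)$, and every moment of the analytic rank is bounded. A proportion at least $3/28-o(1)$ of these curves have algebraic rank equal to analytic rank and finite Tate--Shafarevich group.
\end{coro}

The gain over \cite{Young} is in the ordering and in the higher moments below. We do not enlarge the support. The first term in \eqref{eq:central} is the only one that stops our proof short of $5/6$, the exponent of the size of the family.

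\subsection{Further results}

Theorem \ref{thm:main} is a case of the following statement.

\begin{theorem}\label{thm:moments}
Keep the hypotheses on GRH and $\kappa$ from Theorem \ref{thm:main}. Let $\mathfrak c(E)$ be either $N_E$ or $|\Delta_E|$. Fix $q_0\ge1$ and a primitive pair $(a_0,b_0)$, and put
\[
\cF=\{E\in\cF_\kappa(X):\ \mathfrak c(E)\le X,\ (a,b)\equiv(a_0,b_0)\bmod q_0\}.
\]
Let $\operatorname{supp}\widehat\phi_i\subset[-\sigma_i,\sigma_i]$ for $1\le i\le\ell$, where $\sigma=\sigma_1+\dots+\sigma_\ell<7/9$. Then
\[
\lim_{X\to\infty}\frac1{|\cF|}\sum_{E\in\cF}\prod_{i=1}^\ell\big(D(E;\phi_i)-\mathcal M(\phi_i)\big)=\sum_{\pi}\prod_{\{i,j\}\in\pi}\mathcal C(\phi_i,\phi_j),
\]
where $\pi$ runs over the partitions of $\{1,\dots,\ell\}$ into pairs.
\end{theorem}

These are the mock-Gaussian moments of Hughes and Rudnick \cite{HR}. For curves ordered by height, higher level densities were studied by Miller \cite{Miller} and by Cho and Jeong \cite{CJ}.

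\subsection{Structure of the paper}

Section \ref{sec:method} reduces Theorem \ref{thm:moments} to three propositions. Section \ref{sec:proof} proves them, and then the corollaries.

\section{General Method of Proof}\label{sec:method}

We use the notation of Theorem \ref{thm:moments} and write $\langle\,\cdot\,\rangle$ for the average over $\cF$. Implied constants may depend on the fixed data and on $\eps$ and $\eta$. Put $A=X^{1/3}$, $B=X^{1/2}$ and $p_0=\max(3,q_0)$. The family contains every curve of height at most $X/32$ in the given residue class, so
\begin{equation}\label{eq:lower}
|\cF|\gg X^{5/6}.
\end{equation}

For any pair $(a,b)$ and any prime $p>p_0$ define
\[
x_i(p)=\lambda_{a,b}(p)\,\widehat\phi_i\Big(\frac{\log p}{\log X}\Big)\frac{2\log p}{p\log X},\qquad \cP_i=\sum_{p>p_0}x_i(p).
\]
For $E\in\cF$ the explicit formula \cite[(4.25)]{ILS} gives, on GRH,
\begin{equation}\label{eq:explicit}
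D(E;\phi_i)=\widehat\phi_i(0)\frac{\log N_E}{\log X}+\tfrac12\phi_i(0)-\cP_i+O\Big(\frac{\log\log X}{\log X}\Big).
\end{equation}
The primes $p\le p_0$ and $p\mid N_E$ affect only the error term.

For a nonempty set $I$ of indices put
\[
\cP_I=\sum_{p>p_0}\prod_{i\in I}x_i(p),\qquad
\cP_I^*=\sum_{\substack{p_i>p_0\ (i\in I)\\ \text{distinct}}}\ \prod_{i\in I}x_i(p_i).
\]
Inclusion-exclusion over the set partitions $\pi$ of $I$ gives
\begin{equation}\label{eq:partition}
\cP_I^*=\sum_\pi\prod_{J\in\pi}(-1)^{|J|-1}(|J|-1)!\,\cP_J .
\end{equation}
By Hasse's bound, $\cP_J\ll1$ if $|J|=2$ and $\cP_J=o(1)$ if $|J|\ge3$, uniformly in $(a,b)$.

We also have
\begin{equation}\label{eq:pointwise}
\cP_I^*\ll(\log X)^{|I|}\qquad\text{if $(a,b)\in\cF$ or $|a|,|b|\le X$.}
\end{equation}
It is enough to check that $\cP_i\ll\log X$. If $F=0$ this is trivial. Otherwise the curve has conductor $O(X^3)$, so $D(E;\phi_i)\ll\log X$ on GRH, and we apply the explicit formula. The primes at which the pair is not primitive change $\cP_i$ by $O(\log X)$.

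Let $Q=X^\eta$ with $0<\eta<1/100$ fixed. A \emph{block} is a function
\[
\beta(a,b)=f(a,b)\,w(a/A,b/B)
\]
on $\mz^2$ with the following properties.
\begin{enumerate}
\item The function $w$ is smooth and supported in $[-Q,Q]^2$. Its partial derivatives of order $j\ge0$ are $O_j(Q^j)$.
\item There is $q\le Q$, divisible by $24$ and by all primes $p\le p_0$, such that $f=\prod_{p\mid q}f_p$. Here $|f_p|\le1$ and $f_p$ has period $p^{v_p(q)}$ in each variable.
\item If $p\mid q$, $p>p_0$ and $p\nmid d$, then $f_p(d^2a,d^3b)=f_p(a,b)$.
\end{enumerate}

\begin{prop}\label{prop:tails}
For each $\theta\in(0,1)$ there is $\delta>0$ such that all but $O(X^{5/6-\delta})$ curves in $\cF$ satisfy $\Ht(E)\le X^{1+\theta}$ and $N_E\ge X^{1-\theta}$.
\end{prop}

\begin{prop}\label{prop:blocks}
For each sufficiently small $\eta>0$ there are $\delta>0$ and a sum $\Omega$ of at most $Q$ blocks such that
\[
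\sum_{a,b}|1_{\cF}(a,b)-\Omega(a,b)|\ll X^{5/6-\delta}.
\]
\end{prop}

\begin{prop}\label{prop:cancel}
If $\eta$ is sufficiently small in terms of $\sigma<7/9$, then for every block $\beta$ and every nonempty $I$,
\[
\sum_{a,b}\beta(a,b)\,\cP_I^*\ll X^{5/6}Q^{-2}.
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:moments}]
Propositions \ref{prop:blocks} and \ref{prop:cancel}, with \eqref{eq:lower} and \eqref{eq:pointwise}, show that
\begin{equation}\label{eq:vanish}
\langle\cP_I^*\rangle\to0\qquad(I\ne\emptyset).
\end{equation}
Proposition \ref{prop:tails} gives
\begin{equation}\label{eq:cond}
\Big\langle\Big(1-\frac{\log N_E}{\log X}\Big)^2\Big\rangle\to0 .
\end{equation}

We first bound absolute moments. Fix $m\ge1$ and an even, bounded, rapidly decreasing function $g$. Choose a test function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\psi\subset[-\frac1{4m},\frac1{4m}]$. Then
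\[
\phi_0(t)=\sum_{j\in\mz}\psi(t-j)\sup_{|y-j|\le1}|g(y)|
\]
is a test function with Fourier support in the same interval, and $\phi_0\ge|g|$. Let $\cP_0$ be its sum over primes. For $2j$ copies of $\phi_0$, with $1\le j\le m$, the sum \eqref{eq:partition} is $\cP_0^{2j}+O(1+\cP_0^{2j-2})$. The total support is at most $1/2$, so \eqref{eq:vanish} applies. Induction on $j$ gives $\langle\cP_0^{2m}\rangle\ll1$, and hence
\begin{equation}\label{eq:abs}
\Big\langle\Big(\sum_{\gamma_E}\Big|g\Big(\frac{\gamma_E\log X}{2\pi}\Big)\Big|\Big)^{2m}\Big\rangle\ll1 .
\end{equation}
By \eqref{eq:explicit}, every absolute moment of every $\cP_i$ is therefore bounded.

GRH for the symmetric square and for $\zeta(s)$ gives
\[
\sum_{3<p\le y}\frac{\lambda_{a,b}(p)^2}{p}\log p=y+O\big(y^{1/2}\log^2(yX)\big)\qquad(E\in\cF).
\]
We use this for $p>\log^{10}X$ and Hasse's bound for smaller $p$. Partial summation yields $\cP_{\{i,j\}}=\mathcal C_{ij}+o(1)$ uniformly on $\cF$, where $\mathcal C_{ij}=\mathcal C(\phi_i,\phi_j)$.

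Take commuting variables $z_i$ with $z_i^2=0$, and define $W_I$ by
\[
\sum_IW_I\prod_{i\in I}z_i=\exp\Big(\sum_i\cP_iz_i-\sum_{i<j}\mathcal C_{ij}z_iz_j\Big).
\]
Thus $W_I$ is obtained from \eqref{eq:partition} on replacing $\cP_{\{i,j\}}$ by $\mathcal C_{ij}$, and $\cP_J$ by $0$ for $|J|\ge3$. The moment bounds and \eqref{eq:vanish} give $\langle W_I\rangle\to0$ for $I\neq\emptyset$. Hence, coefficient by coefficient,
\[
\Big\langle\exp\Big(\sum_i\cP_iz_i\Big)\Big\rangle\to\exp\Big(\sum_{i<j}\mathcal C_{ij}z_iz_j\Big).
\]
The coefficient of $z_1\cdots z_\ell$ shows that $\langle\prod_i(-\cP_i)\rangle$ tends to the required sum over pairings. Finally, \eqref{eq:explicit}, \eqref{eq:cond} and Cauchy's inequality let us replace each $-\cP_i$ by $D(E;\phi_i)-\mathcal M(\phi_i)$.
\end{proof}

\section{Proofs of the Propositions and Corollaries}\label{sec:proof}

\subsection{The Conductor Condition}

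For $F\ne0$ let $t(F)$ be the largest integer whose square divides $F$. Let $s(F)$ be the product of $p^{v_p(F)}$ over the primes with $p\le3$ or $p^2\mid F$. Then $s(F)\mid6t(F)^3$. The next lemma is a squarefree sieve of the kind used in \cite{FNT}.

\begin{lemma}\label{lem:count}
Let $X,Z,T\ge1$.
\begin{enumerate}
\item[(i)] The number of curves with $N_E\le X$ and $Z/2<\Ht(E)\le Z$ is
\[
\ll Z^\eps(X^{6/7}Z^{-1/42}+Z^{2/3}).
\]
\item[(ii)] The number of pairs, primitive or not, with $\Ht(a,b)\le Z$, $F\ne0$ and $t(F)>T$ is
\[
\ll Z^\eps(Z^{5/6}T^{-2/3}+Z^{2/3}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(Z^{1/2})$ pairs with $a=0$, so assume $a\ne0$. Write $F=lt^2$ with $t=t(F)$. If $t>Z^{1/3}$, then $0<|l|\ll Z^{1/3}$. For given $a$ and $l$, the equation $lt^2-27b^2=4a^3$ has $O(Z^\eps)$ solutions with $t,|b|\ll Z$, by the standard bound for representations by a binary quadratic form. These pairs number $O(Z^{2/3+\eps})$. From now on $t\le Z^{1/3}$.

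For given $a$ and $m$, the integers $b$ with $m\mid F$ lie in $O(m^\eps)$ progressions of modulus
\begin{equation}\label{eq:prog}
\gg m\,(m,a^3)^{-1/2}.
\end{equation}
To see this let $p^e\,\|\,m$, $p>3$, and $v=v_p(a^3)$. If $v\ge e$, the condition is $p^{\lceil e/2\rceil}\mid b$. If $v<e$, then $v$ must be even and $b$ is determined up to sign modulo $p^{e-v/2}$. The primes $2$ and $3$ cost bounded factors.

For (ii) take $m=t^2$. If $d\mid a^3$, then $a$ is a multiple of a fixed integer which is at least $d^{1/3}$. Thus
\[
\sum_{0<|a|\le Z^{1/3}}(t^2,a^3)^{1/2}\ll Z^{1/3}\sum_{d\mid t^2}d^{1/6}\ll Z^{1/3}t^{1/3+\eps}.
\]
Each $t$ therefore contributes $\ll Z^\eps(Z^{1/3}+Z^{5/6}t^{-5/3})$, and we sum over $T<t\le Z^{1/3}$.

For (i) restrict to $D/2<|F|\le D$, with $D\ll Z$ a power of $2$. For given $a$, the integer $b$ lies in $O(1)$ intervals of length $O(DZ^{-1/2})$. This is trivial if $D>Z/4$, and otherwise it follows from $27b^2\ge Z/4$. Put
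\[
s=s(F),\qquad d=\prod_{p\mid s,\ p>3}p^{\min(v_p(a),4)}.
\]
We claim that $(s,a^3)\ll(s,d^3)$. If $p>3$ and $p^4\mid a$, primitivity gives $v_p(F)\le10$. At $2$ and $3$, primitivity bounds $\min(v_p(F),v_p(a))$. This proves the claim. By \eqref{eq:prog}, the number of curves with given $s$ and $d$ is
\[
\ll Z^\eps\,\frac{Z^{1/3}}d\Big(1+\frac D{Z^{1/2}}\,\frac{(s,d^3)^{1/2}}s\Big).
\]
Since $s\mid6t^3$ and $d\mid s^4$, there are $O(Z^{1/3+\eps})$ pairs $(s,d)$. So the first term contributes $O(Z^{2/3+\eps})$.

For the second term let $\iota=s\prod_{p\mid s,\,p>3}p^{-v_p(N_E)}$. By \eqref{eq:fp} this is a function of $s$ and $d$, and $N_E\ge|F|/\iota$. Hence $\iota\ge D/(2X)$, and the contribution is
\[
\ll Z^\eps DZ^{-1/6}\Big(\frac XD\Big)^{6/7}\sum_{s,d}\frac{\iota^{6/7}(s,d^3)^{1/2}}{sd}.
\]
The last sum is bounded by an Euler product whose factors at $2$ and $3$ are finite. For $p>3$, $p^e\,\|\,s$ with $e\ge2$, and $p^j\,\|\,d$, the exponent of $p$ is
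\[
-\frac{e+6}7\quad(j=0),\qquad -\frac{e+12}7+\frac{\min(e,3j)}2-j\quad(1\le j\le4).
\]
These are at most $-8/7$ and $-10/7$ respectively, and they decrease linearly in $e$ for $e\ge12$. So the Euler factor is $1+O(p^{-8/7})$ and the product converges. As $D^{1/7}Z^{-1/6}\ll Z^{-1/42}$, summing over $D$ proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tails}]
Put $X_1=X^{1-\theta}$. Suppose first that $\kappa<5/4$. By Lemma \ref{lem:count}(i), the curves of height above $X^{1+\theta}$ number
\[
\ll X^\eps(X^{5/6-\theta/42}+X^{2\kappa/3}).
\]
The curves with $N_E<X_1$ number $\ll X^\eps(X_1^{5/6}+X^{2\kappa/3})$. Here we count heights up to $X_1$ trivially and apply the lemma, with $X_1$ in place of $X$, to the rest. Both bounds suffice, since $2\kappa/3<5/6$.

For $\kappa=\infty$, apply Proposition \ref{prop:JOP} with the parameters $(2X,X^\theta)$ and $(X_1,1)$. The curves with $\Ht(E)\le N_E<X_1$ are counted trivially.
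\end{proof}

\subsection{Decomposition into Blocks}

We sieve on the ratio of the discriminant to the conductor, as is done for counting in \cite{SSW} and \cite{JOP}.

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Put $Y=Q^{1/25}$ and $R=Y^5$, with $\eta$ so small that $XY\le X^\kappa$. By Proposition \ref{prop:tails} we may replace the height condition in $\cF$ by $\Ht(a,b)\le XY$.

Let $s$ run over the positive integers in which no prime $p>3$ occurs to exactly the first power, and let $\nu\mid6^8s$. Let $g_{s,\nu}(a,b)$ be the indicator of the following conditions: for every $p\mid6s$, the pair is primitive at $p$, and
\[
v_p(F)=v_p(s),\qquad v_p(\mathfrak c(E))=v_p(\nu).
\]
By \eqref{eq:fp} and Lemma \ref{lem:23}, this is a product of local conditions, with period dividing $6^{C_0}s^2$. For $F\ne0$, the indicator that $(a,b)$ is primitive with $\mathfrak c(E)\le X$ equals
\begin{equation}\label{eq:sieve}
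\sum_s\sum_{\nu\mid6^8s}\sum_{(r,6s)=1}\mu(r)\,g_{s,\nu}(a,b)\,1_{r^2\mid F}\,1_{\nu|F|\le sX}.
\end{equation}
Indeed, the sum over $r$ forces $s=s(F)$. The pair is then primitive at each $p\nmid6s$, and $\mathfrak c(E)=\nu|F|/s$. When $F=0$, every term of \eqref{eq:sieve} vanishes.

For a given pair, \eqref{eq:sieve} has $O(X^\eps)$ nonzero terms. A nonzero term with $s>R$ or $r>R$ requires $t(F)>(R/6)^{1/3}$. By Lemma \ref{lem:count}(ii), deleting these terms causes a total error
\[
\ll X^\eps\big((XY)^{5/6}R^{-2/9}+(XY)^{2/3}\big)\ll X^{5/6}Y^{-1/4}.
\]

There remain $O(R^2X^\eps)$ terms. After we insert the congruence modulo $q_0$ and the height condition, each is a periodic function times the indicator that $(a/A,b/B)$ lies in
\[
\{(x,y):\ \max(4|x|^3,27y^2)\le Y,\ |4x^3+27y^2|\le s/\nu\}.
\]
The periodic function has properties (2) and (3) of a block, with $q\ll R^4=Y^{20}$.

The boundary of the region consists of $O(1)$ arcs of total length $O(Y^{1/2})$. Convolve its indicator with a smooth bump function of mass one at scale $Y^{-11}$. The result has property (1), and it differs from the indicator at $O(ABY^{1/2-11})$ pairs $(a,b)$. Summed over all terms, this error is $O(X^{5/6+\eps}Y^{-1/2})$.
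\end{proof}

\subsection{The Central Estimate}

Fix $r\ge1$. Let $V_1,\dots,V_r$ be smooth functions supported in $[1/2,2]$, with $V_i^{(j)}\ll_j1$. Let $P_i\ge1$ and $P=P_1\cdots P_r$, and put
\[
c_n=\sum_{\substack{p_1\cdots p_r=n\\ p_i\text{ distinct}}}\ \prod_{i=1}^rV_i(p_i/P_i)\log p_i .
\]

\begin{lemma}\label{lem:central}
Let $w$ have property \textup{(1)} of a block. Let $24\mid q$ and $q\le Q$, and let $f$ be any function modulo $q$ with $|f|\le1$. For $P\le X^{5/6}$, the sum
\[
S=\sum_{a,b}f(a,b)\,w\Big(\frac aA,\frac bB\Big)\sum_{(n,q)=1}\frac{c_n\lambda_{a,b}(n)}n
\]
satisfies
\begin{equation}\label{eq:central}
S\ll X^{5/6}Q^{14}\big(P^{3/2}X^{-7/6}+P^{1/4}X^{-5/24}\big).
\end{equation}
\end{lemma}

The plan is that of Young \cite[Section 5]{Young}: Poisson summation, the reciprocity law used earlier by Heath-Brown \cite{HB}, and an expansion in multiplicative characters. We treat the sum over $h$ by Plancherel's formula. This gives the uniformity in $f$ and $w$, and it leaves only one exceptional character for each modulus.

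\begin{proof}
Call a quantity negligible if it is $O(X^{-C})$ for every $C$.

\smallskip\noindent\textbf{Step 1: Poisson summation.}
Let $n$ be squarefree and prime to $6$, and let $\eps_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. We have $\lambda_{a,b}(n)=\mu(n)\sum_{x\bmod n}\leg{x^3+ax+b}n$. In the following sum, the variable $b$ gives a Gauss sum, and then $a$ forces $kx\equiv h\pmod n$:
\[
\sum_{a,b\bmod n}\lambda_{a,b}(n)\,e\Big(\frac{ah+bk}n\Big)=\mu(n)\eps_nn^{3/2}\leg kn e\Big(\frac{-h^3\bar k^2}n\Big).
\]
The sum is zero if $(k,n)>1$. Put
\[
\widehat f(h,k)=q^{-2}\sum_{a,b\bmod q}f(a,b)e\Big(\frac{ah+bk}q\Big),
\]
so that $|\widehat f|\le1$. Poisson summation modulo $nq$ gives
\begin{multline*}
S=(-1)^rAB\sum_{k\ne0}\sum_{(n,qk)=1}\frac{c_n\eps_n}{n^{3/2}}\leg{qk}n\\
\times\sum_h\widehat f(h\bar n,k\bar n)\,e\Big(\frac{-h^3\overline{qk^2}}n\Big)\widehat w\Big(\frac{hA}{nq},\frac{kB}{nq}\Big).
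\end{multline*}
The derivatives of $\widehat w(\xi)$ of order $i$ are $\ll_{i,j}Q^{2+i}(1+|\xi|/Q)^{-j}$. With negligible error we may therefore restrict to
\[
|h|\le H=Q^3P/A,\qquad |k|\le K=Q^3P/B.
\]
We may assume $K\ge1$. Note that $H^3/P=Q^3K^2$.

\smallskip\noindent\textbf{Step 2: Separation of variables.}
Fix $k$ and put $c=qk^2$. Reciprocity gives
\[
e(-h^3\bar c/n)=e(h^3\bar n/c)\,e(-h^3/(cn)).
\]
Choose $U\in C_0^\infty(0,\infty)$ with $U(y)=y^{-3/2}$ on $[2^{-r},2^r]$. For $x\in(\mz/c\mz)^\times$ and $y>0$ put
\begin{align*}
\alpha_{h,k}(x)&=\eps_x\leg{qk}x\widehat f(h\bar x,k\bar x)\,e\Big(\frac{h^3\bar x}c\Big),\\
u_{h,k}(y)&=U\Big(\frac yP\Big)e\Big(\frac{-h^3}{cy}\Big)\widehat w\Big(\frac{hA}{qy},\frac{kB}{qy}\Big),\\
G_k(x,y)&=\sum_{|h|\le H}\alpha_{h,k}(x)u_{h,k}(y).
\end{align*}
Here $x$ is represented by a positive integer, and $\alpha_{h,k}$ is well defined because $8\mid q$. Up to a negligible error,
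\begin{equation}\label{eq:Sk}
S=(-1)^rABP^{-3/2}\sum_{0<|k|\le K}S_k,\qquad S_k=\sum_{(n,c)=1}c_nG_k(n,n).
\end{equation}
Mellin inversion gives
\[
S_k=\frac1{2\pi}\sum_{\chi\bmod c}\int_{-\infty}^\infty\widetilde G_k(\chi,t)\,\Pi(\chi,t)\,dt,
\]
where $\Pi(\chi,t)=\sum_nc_n\chi(n)n^{it}$ and
\[
\widetilde G_k(\chi,t)=\frac1{\varphi(c)}\sum_x\bar\chi(x)\int_0^\infty G_k(x,y)y^{-it}\frac{dy}y .
\]
We have $(y\partial_y)^ju_{h,k}\ll_jQ^2(Q^3K^2/k^2)^j$. So the range $|t|>T_k=Q^4K^2/k^2$ is negligible.

Call $(\chi,t)$ \emph{exceptional} if $\chi$ is principal and $|t|\le Q$. For all other pairs with $|t|\le T_k$, GRH gives
\[
\sum_pV_i(p/P_i)\chi(p)p^{it}\log p\ll P_i^{1/2}X^\eps,
\]
since the polar term is absent or negligible. Remove the condition that the $p_i$ be distinct as in \eqref{eq:partition}. A part $J$ with $|J|\ge2$ contributes trivially $\ll X^\eps\min_{i\in J}P_i\le X^\eps\prod_{i\in J}P_i^{1/2}$. Hence
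\begin{equation}\label{eq:Pi}
\Pi(\chi,t)\ll P^{1/2}X^\eps
\end{equation}
for these pairs. For exceptional pairs we use $\Pi(\chi,t)\ll P$.

\smallskip\noindent\textbf{Step 3: The nonexceptional pairs.}
Let $\mathcal N_k$ be the number of solutions of $h^3\equiv h'^3\pmod{k^2}$ with $|h|,|h'|\le H$. By Plancherel's formula,
\[
\frac1{2\pi}\sum_\chi\int|\widetilde G_k(\chi,t)|^2dt=\frac1{\varphi(c)}\sum_x\int|G_k(x,y)|^2\frac{dy}y\ll X^\eps Q^5\mathcal N_k.
\]
For the inequality, split $x$ into at most $q$ classes modulo $q$. On each class $\widehat f(h\bar x,k\bar x)$ is independent of $x$. Fix these coefficients, extend $\bar x$ to all residues modulo $c$ by positivity, and use orthogonality and $u_{h,k}\ll Q^2$.

Since $cT_k\le Q^5K^2$, Cauchy's inequality and \eqref{eq:Pi} show that the nonexceptional pairs contribute
\begin{equation}\label{eq:nonex}
\ll X^\eps Q^5P^{1/2}K\,\mathcal N_k^{1/2}
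\end{equation}
to $S_k$.

To bound $\mathcal N_k$, write a nonzero solution as $(h,h')=g(u,v)$ with $1\le g\le H$ and $(u,v)=1$. Then $m=k^2/(k^2,g^3)$ divides $u^3-v^3$. So $u\equiv\zeta v\pmod m$ for one of the $O(m^\eps)$ cube roots of unity $\zeta$ modulo $m$. A lattice of determinant $m$ contains $O(1+H^2/(g^2m))$ coprime pairs with $|u|,|v|\le H/g$. It follows that
\[
\mathcal N_k\ll X^\eps\Big(H+\frac{H^2\rho(k)}{k^2}\Big),\qquad \rho(k)=\sum_{g\ge1}\frac{(k^2,g^3)}{g^2}\ge1.
\]
For small $\eps>0$ we have
\[
\sum_{k\ge1}\frac{\rho(k)}{k^{1+\eps}}=\prod_p\sum_{i,j\ge0}p^{\min(2i,3j)-i-2j-i\eps}<\infty.
\]
Indeed, $\min(2i,3j)-i-2j$ is an integer which is at most $-(i+j)/5$, and it equals $-2j$ when $i=0$. So each factor is $1+O(p^{-1-\eps})$.

Thus $\sum_k\mathcal N_k^{1/2}\ll X^\eps(KH^{1/2}+H)$. The sum of \eqref{eq:nonex} over $k$ is
\begin{equation}\label{eq:part1}
\ll Q^6P^{1/2}(K^2H^{1/2}+HK).
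\end{equation}

\smallskip\noindent\textbf{Step 4: The exceptional pairs.}
For the principal character $\chi_0$,
\[
\widetilde G_k(\chi_0,t)=\sum_{|h|\le H}\gamma(h,k)\int_0^\infty u_{h,k}(y)y^{-it}\frac{dy}y,\qquad
\gamma(h,k)=\frac1{\varphi(c)}\sum_x\alpha_{h,k}(x).
\]
The integral is $O(Q^2)$. For $|t|\le Q$, repeated integration by parts against $e(-h^3/(cy))$ shows that it is negligible when $|h|^3>Q^3cP$. So we may assume
\begin{equation}\label{eq:hsmall}
|h|^3\le Q^4Pk^2.
\end{equation}

By quadratic reciprocity, $\eps_x\leg{qk}x\widehat f(h\bar x,k\bar x)$ is a function of $x$ modulo $q$ times $\prod_{p\mid k,\,p\nmid q}\leg xp^{v_p(k)}$. We factor $\gamma(h,k)$ by the Chinese remainder theorem, writing $i=v_p(k)$ and $j=v_p(h)$.

The factor belonging to the primes dividing $q$ is at most $1$ in absolute value. Summing $\bar x$ over a class modulo $q$ shows that it vanishes unless $3j\ge2i$ at each such prime. At a prime $p\nmid q$ with $i\ge1$, the factor is the mean of $\leg xp^ie(vh^3\bar x/p^{2i})$ over the units modulo $p^{2i}$, for some unit $v$. Its absolute value is at most
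\begin{equation}\label{eq:local}
\begin{cases}1&\text{if $3j\ge2i$ and $i$ is even},\\ 2p^{-1/2}&\text{if $3j=2i-1$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

If $h=0$, then $|k|$ must be a square times a divisor of $q$. This leaves $O(X^\eps K^{1/2})$ values of $k$. For $h\ne0$, condition \eqref{eq:hsmall} and $|k|\le K$ give
\[
1\ll X^{2\eps}(Q^4P)^{1/3}K^{5/12}\,|h|^{-1-\eps}|k|^{1/4-\eps}.
\]
We bound $\sum|\gamma(h,k)|\,|h|^{-1-\eps}|k|^{1/4-\eps}$ by an Euler product. When $3j\ge2i$ we have $p^{i/4-j}\le p^{-5j/8}$, so each factor with $p\mid q$ is $O(1)$. For $p\nmid q$, the terms allowed by \eqref{eq:local} are of three kinds:
\begin{itemize}
\item $i=0$, giving $p^{-j(1+\eps)}$;
\item $i\ge2$ and $3j\ge2i$, so that $j\ge2$, giving at most $p^{-5j/8}$;
\item $3j=2i-1$, so that $j\ge1$, giving at most $2p^{-(5j+3)/8-\eps}$.
\end{itemize}
The factor at $p\nmid q$ is therefore $1+O(p^{-1-\eps})$, and the whole product is $O(X^\eps)$. So the exceptional pairs contribute
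\begin{equation}\label{eq:part2}
\ll Q^6P\big(K^{1/2}+P^{1/3}K^{5/12}\big)
\end{equation}
to $\sum_kS_k$.

Inserting \eqref{eq:part1} and \eqref{eq:part2} in \eqref{eq:Sk}, with the values of $H$ and $K$, we get
\[
S\ll X^{5/6}Q^{14}\big(P^{3/2}X^{-7/6}+PX^{-5/6}+X^{-1/4}+P^{1/4}X^{-5/24}\big).
\]
For $1\le P\le X^{5/6}$ the last term dominates the second and third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
Let $q$ be the modulus of the block. In $\cP_I^*$, fix the set $J\subset I$ of indices with $p_i\mid q$, and fix these primes. There are $O(X^\eps)$ choices. The function $f'=f\prod_{i\in J}x_i(p_i)$ is bounded and has period $q$.

Suppose $J=I$, and let $p$ be one of the fixed primes. It exceeds $p_0$ and occurs only once. In the $p$-component replace $(a,b)$ by $(d^2a,d^3b)$, with $d$ a nonresidue. By \eqref{eq:twist} and property (3), this changes the sign of $f'$. So $f'$ has mean zero. Since $A/q\ge Q^2$, Poisson summation shows that the contribution is negligible.

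Suppose $J\ne I$. The remaining primes are only required to be distinct and prime to $q$. Apply a smooth dyadic partition of unity to each of them. We obtain $O(X^\eps)$ sums of the type in Lemma \ref{lem:central}, with $P\ll X^\sigma$. Their total is
\[
\ll X^{5/6}Q^{15}\big(X^{\frac32(\sigma-\frac79)}+X^{-1/72}\big),
\]
which is $O(X^{5/6}Q^{-2})$ for small $\eta$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:moments}.

\subsection{Proof of Corollary \ref{cor:forms}}

By modularity, $\mathcal H(X)$ corresponds to the set of isogeny classes in $\cF_\infty(X)$. A curve which is not alone in its class has a rational isogeny of some prime degree $p$. Its Galois representation modulo $p$ is then not surjective. By Grant \cite{Grant}, only $O(Z^{1/2})$ curves of height at most $Z$ have a nonsurjective representation modulo some prime.

Together with Proposition \ref{prop:tails}, this shows that all but $O(X^{5/6-\delta})$ curves are alone in their class and have $\vartheta=\log N_E/\log X\ge1/2$. Each of the others contributes $O(\log X)$ in either normalization, so they may be ignored.

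For $1/2\le\vartheta\le1$ we have $|\phi(\vartheta t)-\phi(t)|\le(1-\vartheta)g(t)$, where
\[
g(t)=|t|\max_{|t|/2\le y\le|t|}|\phi'(y)|
\]
decreases rapidly. By \eqref{eq:cond}, \eqref{eq:abs} and Cauchy's inequality, the change of scaling alters the average by $o(1)$. The corollary now follows from Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:rank}}

Let $g\ge0$ be smooth, even and supported in $(-\frac7{18},\frac7{18})$, with $\int g=1$. Take $\phi=\widehat g^{\,2}$. On GRH the analytic rank of $E$ is at most $D(E;\phi)$. By Theorem \ref{thm:main}, the average of $D(E;\phi)$ tends to $\frac12+\int g^2$. This can be made arbitrarily close to $\frac12+\frac97=\frac{25}{14}$. The higher moments of the rank are bounded by \eqref{eq:abs}.

Consequently the proportion of curves with analytic rank at least $2$ is at most $25/28+o(1)$. The theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol} apply to all the other curves.

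\end{document}
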